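\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RV}{\mathit{R}}
\newcommand{\GRV}{\mathit{GRV}}
\newcommand{\du}{\,\mathrm{d}u}
\newcommand{\bA}{{\boldsymbol{A}}}
\newcommand{\bB}{{\boldsymbol{B}}}
\newcommand{\bC}{{\boldsymbol{C}}}
\newcommand{\bD}{{\boldsymbol{D}}}
\newcommand{\bE}{{\boldsymbol{E}}}
\newcommand{\bF}{{\boldsymbol{F}}}
\newcommand{\bH}{{\boldsymbol{H}}}
\newcommand{\bI}{{\boldsymbol{I}}}
\newcommand{\bM}{{\boldsymbol{M}}}
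\newcommand{\bPhi}{{\boldsymbol{\Phi}}}
\newcommand{\bc}{{\boldsymbol{c}}}
\newcommand{\bg}{{\boldsymbol{g}}}
\newcommand{\bh}{{\boldsymbol{h}}}
\newcommand{\br}{{\boldsymbol{r}}}
\newcommand{\bv}{{\boldsymbol{v}}}
\newcommand{\bw}{{\boldsymbol{w}}}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\bzero}{{\boldsymbol{0}}}

\title{A short proof of the characterisation theorems\\ for generalised regular variation of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the increments of a measurable function $f$ can be expanded along a scale $\bg = (g_1, \ldots, g_n)'$ as $f(xt) - f(t) = \bh(x) \bg(t) + o(g_n(t))$, $t \to \infty$. Omey and Segers showed that a non-degenerate expansion of this kind, assumed only for a suitable set of $x$, holds for all $x > 0$, with $\bg(xt) = x^\bB \bg(t) + o(g_n(t))$ and $\bh(x) = \bc \int_1^x u^\bB u^{-1} \du$. We give a short, self-contained proof of this theorem and of its companion for $\bg$ alone, under the original hypotheses and including the statements on the eigenvalues of $\bB$. One convolution identity takes the place of the theorems of Steinhaus and of Hille and Phillips and of the theory of measurable operator semigroups. A convergent product takes the place of the representation theorem for $o\Pi$. No result from the theory of regular variation is used.
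\end{abstract}

\tableofcontents

\section{Introduction}
\label{S:intro}

This note is concerned with the two expansions
\begin{align}
\label{E:f}
	f(xt) &= f(t) + \bh(x) \bg(t) + o(g_n(t)), \\
\label{E:g}
	\bg(xt) &= \bA(x) \bg(t) + o(g_n(t)),
\end{align}
as $t \to \infty$ with $x > 0$ fixed. The function $f$ is real-valued, the column vector $\bg = (g_1, \ldots, g_n)'$ consists of functions of decreasing order of magnitude, $\bh(x)$ is a row vector, and $\bA(x)$ is an $n \times n$ matrix.

For $n = 1$, relation \eqref{E:g} leads to regular variation in the sense of \citet{Karamata30}, and \eqref{E:f} to the extension due to \citet{dH70}; see \citet{BGT} for both. The second order was treated by \citet{OW88} and \citet{dHS96}, the third by \citet{FAdHL06}, and the limit functions for general $n$ by \citet{WC05}. The matrix formulation is that of \citet{OS09}. Their two main results, Theorems~3.6 and~3.9 of that paper, are Theorems~\ref{T:rv} and~\ref{T:grv} below. A proof has to settle three questions.
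\begin{itemize}
\item Why do the expansions spread from some values of $x$ to all of them?
\item Why are $\bA$ and $\bh$ given by a matrix power $x^\bB$ and its integral?
\item Why are the eigenspaces of $\bB$ one-dimensional, with at most one exception?
\end{itemize}

Omey and Segers answer these in separate stages. They extend \eqref{E:g} to all $x$ by a theorem of \citet{HP57} on semigroups of real numbers. They then show that the values of $x$ satisfying \eqref{E:f} form a group and apply the theorem of \citet{Steinhaus20}. Next they invoke the theory of measurable operator semigroups \citep{DS58}, once for $\bA$ and once more to reach $\bh$. The eigenspaces of $\bB$ for a general rate vector are handled by the representation theorem for $o\Pi$ \citep[Theorem~3.6.1]{BGT}. We know of no other proof under the same hypotheses.

The proof given here needs none of these four results, because the first two questions can be answered together. On a logarithmic scale, $\bA$ and $\bh$ combine into one solution $\bE$ of the equation $\bE(s+u) = \bE(s) \bE(u)$, known at first only on a semigroup. If $\chi$ is the indicator of a suitable subset of that semigroup, then
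\[
	(\chi \bE) * (\chi \bE) = (\chi * \chi) \, \bE .
\]
Convolutions are continuous, so this identity yields both an interval on which the expansions hold and the continuity of $\bE$ there. The rest is calculus. For the third question it suffices to look along the sequence $t = 2^k$. Beyond elementary calculus and linear algebra, we use only basic Lebesgue theory: Tonelli's theorem and the continuity of translation in $L^1$.

Several ingredients are borrowed. From \citet{OS09} come the block matrix \eqref{E:C} (their Remark~2.5), the expression of $\bA$ through $\bh$ (Proposition~2.6), and the use of left and right eigenvectors (Proposition~3.4 and Theorem~3.9). Our Lemma~\ref{L:tri} merges the two inductions in their Propositions~2.2 and~2.6. Convolving indicator functions is the idea of the proof of Steinhaus's theorem in \citet{Weil40}. Gaining smoothness by integration is a standard device for semigroups \citep[Chapter~I]{EN00} and for functional equations \citep{Jarai05}, and the measurable solutions of the matrix equation on the whole line were found by \citet{KZ66}. What we contribute is the shorter route, not the statements.

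\subsection{Outline}

Section~\ref{S:dilations} contains two lemmas that do not involve measurability. In Section~\ref{S:char} we prove the convolution lemma, identify $\bA$ and $\bh$, and deduce the two theorems, independently of each other. The examples in Section~\ref{S:examples} illustrate the hypotheses and play no part in the proofs.

\subsection{Conventions}

Asymptotic relations refer to $t \to \infty$, are read entry by entry, and $o(g)$ stands for $o(|g|)$. Measurability is in the sense of Lebesgue. We write $x^\bB = \exp\{(\log x) \bB\}$.

Throughout, $f$ is a real function and $\bg$ is a \emph{rate vector}: every $g_i$ is either eventually positive or eventually negative, and $g_{i+1}(t) = o(g_i(t))$ for $i < n$. These functions need only be given near infinity; we extend them to $(0, \infty)$ by constants.

Call a subset of $(0, \infty)$ \emph{ample} if it contains a measurable set of positive measure, a point of $(0, 1)$, and a point of $(1, \infty)$.

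\section{Expansions and dilations}
\label{S:dilations}

\subsection{Preliminaries}

If $\varphi(t) = a_1 g_1(t) + \cdots + a_n g_n(t) + o(g_n(t))$, then
\begin{equation}
\label{E:coef}
	a_j = \lim_{t \to \infty} \biggl\{ \varphi(t) - \sum_{k < j} a_k g_k(t) \biggr\} \bigg/ g_j(t), \qquad j = 1, \ldots, n.
\end{equation}
So the coefficients are unique, and $\varphi(t) = o(g_i(t))$ implies $a_1 = \cdots = a_i = 0$.

Let $T$ be the set of $x > 0$ at which \eqref{E:f} holds for some $\bh(x) \in \RR^{1 \times n}$, and let $S$ be the set of $x > 0$ at which \eqref{E:g} holds for some $\bA(x) \in \RR^{n \times n}$. By \eqref{E:coef}, $\bh$ and $\bA$ are well-defined functions on $T$ and $S$. Both sets contain $1$, with $\bh(1) = \bzero$ and $\bA(1) = \bI$.

\subsection{Rate vectors}

\begin{lemma}
\label{L:tri}
Let $y > 0$ and $\bA \in \RR^{n \times n}$ be such that
\[
	\bg(yt) = \bA \bg(t) + o(g_n(t)) + o(g_n(yt)).
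\]
Then $\bA$ is upper triangular and $g_i(yt) / g_i(t) \to A_{ii}$ for all $i$. In particular, $g_n(yt) = O(g_n(t))$ and $y \in S$.
\end{lemma}

\begin{proof}
As $g_n = O(g_i)$, row $i$ can be written as
\[
	\{1 + o(1)\} \, g_i(yt) = \sum_{j=1}^n A_{ij} g_j(t) + o(g_n(t)).
\]
Suppose that $A_{ij} = 0$ for $j < i$, which is vacuous when $i = 1$. Division by $g_i(t)$ gives $g_i(yt) / g_i(t) \to A_{ii}$. If $i < n$, it follows that $g_{i+1}(yt) = o(g_i(yt)) = o(g_i(t))$, so row $i+1$ and \eqref{E:coef} give $A_{i+1,j} = 0$ for $j < i+1$. The lemma follows by induction.
\end{proof}

\subsection{The joint expansion}

For $x \in S \cap T$, define
\begin{equation}
\label{E:C}
	\bC(x) = \begin{pmatrix} 1 & \bh(x) \\ \bzero & \bA(x) \end{pmatrix}.
\end{equation}

\begin{lemma}
\label{L:mult}
If $x, y \in S \cap T$, then $xy \in S \cap T$ and $\bC(xy) = \bC(x) \bC(y)$.
\end{lemma}

\begin{proof}
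With $\br = (f, g_1, \ldots, g_n)'$, the pair \eqref{E:f}--\eqref{E:g} says that $\br(xt) = \bC(x) \br(t) + o(g_n(t))$. Since $g_n(yt) = O(g_n(t))$ by Lemma~\ref{L:tri},
\[
	\br(xyt) = \bC(x) \br(yt) + o(g_n(yt)) = \bC(x) \bC(y) \br(t) + o(g_n(t)).
\]
The first column of $\bC(x) \bC(y)$ is $(1, 0, \ldots, 0)'$, so this is the pair \eqref{E:f}--\eqref{E:g} at $xy$. Uniqueness of the coefficients completes the proof.
\end{proof}

\section{Measurability and the characterisation theorems}
\label{S:char}

\subsection{Matrix exponentials by convolution}

\begin{lemma}
\label{L:conv}
Let $U \subset \RR$ be closed under addition and contain $0$ as well as numbers of both signs. Let $\bE : U \to \RR^{m \times m}$ satisfy $\bE(0) = \bI$ and $\bE(s+u) = \bE(s) \bE(u)$. If $\bE$ is measurable on some measurable set $K \subset U$ of positive measure, then $U = \RR$ and $\bE(s) = \exp(s \bD)$ for some matrix $\bD$.
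\end{lemma}

\begin{proof}
Replacing $K$ by $\{ u \in K : |u| + \| \bE(u) \| \leq N \}$ with $N$ large, we may assume that $K$ is bounded and that $\bE$ is bounded on $K$. Let $\chi$ be the indicator of $K$, and let $\bPhi$ equal $\bE$ on $K$ and $\bzero$ elsewhere. Both are bounded and integrable, so $\chi * \chi$ and $\bPhi * \bPhi$ are continuous, translation being continuous in $L^1$. As $\int \chi * \chi = (\int \chi)^2 > 0$, there is a bounded open interval $J \neq \varnothing$ on which $\chi * \chi > 0$.

Let $s \in J$. The set $\{ u \in K : s - u \in K \}$ has measure $(\chi * \chi)(s) > 0$. Any $u$ in it shows that $s = u + (s-u) \in U$ and satisfies $\bE(u) \bE(s-u) = \bE(s)$. Integrating over this set, we obtain
\[
	\bE(s) = \frac{(\bPhi * \bPhi)(s)}{(\chi * \chi)(s)}, \qquad s \in J.
\]
Thus $J \subset U$ and $\bE$ is continuous on $J$.

Take $p < 0 < q$ in $U$. The sum of sufficiently many copies of $J$ is an interval in $U$ which is longer than $|p|$ and $q$. Its translates by $0, p, 2p, \ldots$ and by $q, 2q, \ldots$ lie in $U$ and cover the line, so $U = \RR$. For $a \in J$, the relation $\bE(s+u) = \bE(s-a) \bE(a+u)$ now shows that $\bE$ is continuous at every $s$.

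Finally, $\bM = \int_0^\delta \bE(u) \du$ is invertible for small $\delta > 0$, because $\bM / \delta \to \bI$ as $\delta \downarrow 0$. Since $\bE(s) \bM = \int_s^{s+\delta} \bE(u) \du$, the function $\bE$ is differentiable. Differentiating $\bE(u+s) = \bE(u) \bE(s)$ at $u = 0$ gives $\dot{\bE}(s) = \bD \bE(s)$ with $\bD = \dot{\bE}(0)$. Hence $\bE(s) = \exp(s\bD)$.
\end{proof}

\subsection{The limit functions}

\begin{proposition}
\label{P:limits}
Let $f$ and $\bg$ be measurable and let $S \cap T$ be ample. Then $S = T = (0, \infty)$, and
\begin{equation}
\label{E:forms}
	\bA(x) = x^\bB, \qquad \bh(x) = \bc \int_1^x u^\bB u^{-1} \du, \qquad x > 0,
\end{equation}
where $\bc \in \RR^{1 \times n}$ and where $\bB \in \RR^{n \times n}$ is upper triangular with diagonal $b_1 \geq \cdots \geq b_n$. Moreover, $g_i(xt) / g_i(t) \to x^{b_i}$ for all $i$ and $x$.
\end{proposition}

\begin{proof}
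Letting $t$ run through the integers in \eqref{E:coef}, we see that $\bC$ is measurable on every measurable subset of $S \cap T$. By Lemma~\ref{L:mult}, we may therefore apply Lemma~\ref{L:conv} to $U = \log(S \cap T)$ and $\bE(s) = \bC(e^s)$. This gives $S = T = (0, \infty)$ and $\bC(e^s) = \exp(s\bD)$. The matrices $\bC(e^s)$ are upper triangular by Lemma~\ref{L:tri}, and their first column is constant. So their derivative at $s = 0$ has the form
\[
	\bD = \begin{pmatrix} 0 & \bc \\ \bzero & \bB \end{pmatrix}
\]
with $\bB$ upper triangular. The two blocks of the equation $\dot{\bE} = \bD \bE$ are
\[
	\frac{\mathrm{d}}{\mathrm{d}s} \bA(e^s) = \bB \bA(e^s), \qquad
	\frac{\mathrm{d}}{\mathrm{d}s} \bh(e^s) = \bc \bA(e^s).
\]
Together with $\bA(1) = \bI$ and $\bh(1) = \bzero$, they yield \eqref{E:forms}.

By Lemma~\ref{L:tri}, $g_i(xt) / g_i(t) \to A_{ii}(x) = x^{b_i}$. The sequence $|g_{i+1}(2^k) / g_i(2^k)|$ tends to zero, and the ratio of its consecutive terms tends to $2^{b_{i+1} - b_i}$. Hence $b_{i+1} \leq b_i$.
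\end{proof}

\subsection{Characterisation of rate vectors}

The following terminology is that of \citet[Definitions~3.5 and~3.8]{OS09}.

\begin{definition}
An \emph{index matrix} is an upper triangular matrix $\bB$ with diagonal $b_1 \geq \cdots \geq b_n$ in which every eigenvalue other than $b_n$ has geometric multiplicity one. For such $\bB$, we write $\bg \in \RV_\bB$ if $\bg$ is measurable and \eqref{E:g} holds for all $x > 0$ with $\bA(x) = x^\bB$. For such $\bg$, we write $f \in \GRV(\bg)$ if $f$ is measurable and \eqref{E:f} holds for all $x > 0$ with $\bh$ of the form \eqref{E:forms}.
\end{definition}

\begin{theorem}[Characterisation of $\RV_\bB$; Omey and Segers]
\label{T:rv}
If $\bg$ is a measurable rate vector and $S$ is ample, then there is an index matrix $\bB$ such that $\bg \in \RV_\bB$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{P:limits} with $f = 0$, for which $T = (0, \infty)$. Only the multiplicities remain to be checked.

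Suppose that an eigenvalue $b > b_n$ has two independent left eigenvectors $\bv$ and $\bw$. By elimination, we may assume that their first non-zero entries are in positions $i < j$. Entry $j$ of $\bw \bB = b \bw$ gives $b_j = b$. Put $\eps = |g_n / g_j|$. Then $\eps(2t) / \eps(t) \to 2^{b_n - b} < 1$, so $\sum_k \eps(2^k)$ converges.

Let $\varphi$ be either of the functions $\bv \bg \sim v_i g_i$ and $\bw \bg \sim w_j g_j$. From \eqref{E:g} we have $\varphi(2t) = 2^b \varphi(t) + o(g_n(t))$, and thus
\[
	\frac{\varphi(2t)}{2^b \varphi(t)} = 1 + o(\eps(t)).
\]
The product of these ratios over $t = 2^k$, $k \geq k_0$, converges absolutely, so $2^{-kb} \varphi(2^k)$ has a finite, non-zero limit. As this holds for both choices of $\varphi$, it contradicts $\bw \bg(t) = o(\bv \bg(t))$.
\end{proof}

\subsection{Characterisation of generalised regular variation}

\begin{theorem}[Characterisation of $\GRV(\bg)$; Omey and Segers]
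\label{T:grv}
Let $f$ be a measurable function and $\bg$ a measurable rate vector. Suppose that $\bx = (x_1, \ldots, x_n) \in T^n$ has the following properties:
\begin{enumerate}
\item[(i)] the matrix $\bH$ with rows $\bh(x_1), \ldots, \bh(x_n)$ is invertible;
\item[(ii)] the set $T(\bx) = \{ y \in T : x_1 y, \ldots, x_n y \in T \}$ is ample.
\end{enumerate}
Then $\bg \in \RV_\bB$ for an index matrix $\bB$, and $f \in \GRV(\bg)$. Every eigenvalue of $\bB$, the smallest one included, has geometric multiplicity one.
\end{theorem}

\begin{proof}
Let $\bF(t)$ be the column vector with entries $f(x_i t) - f(t)$, so that $\bF(t) = \bH \bg(t) + o(g_n(t))$. Let $y \in T(\bx)$. Subtracting \eqref{E:f} at $y$ from \eqref{E:f} at $x_i y$ gives $\bF(yt) = \bH_y \bg(t) + o(g_n(t))$, where $\bH_y$ has rows $\bh(x_i y) - \bh(y)$. Therefore
\[
	\bg(yt) = \bH^{-1} \bF(yt) + o(g_n(yt)) = \bH^{-1} \bH_y \bg(t) + o(g_n(t)) + o(g_n(yt)),
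\]
and $y \in S$ by Lemma~\ref{L:tri}. So $S \cap T$ contains the ample set $T(\bx)$, and Proposition~\ref{P:limits} applies.

If $\bB \bv = b \bv$, then \eqref{E:forms} gives $\bh(x) \bv = \bc \bv \int_1^x u^{b-1} \du$. If also $\bc \bv = 0$, then $\bH \bv = \bzero$, and $\bv = \bzero$ by (i). The linear functional $\bv \mapsto \bc \bv$ is thus injective on each eigenspace of $\bB$, so each eigenspace is one-dimensional. In particular, $\bB$ is an index matrix.
\end{proof}

\section{Examples}
\label{S:examples}

\begin{example}[points on one side only]
Let $n = 1$ and $f(t) = g_1(t) = e^{-t}$. Then $S = T = [1, \infty)$ and $h_1(x) = -1$ for $x > 1$. With $x_1 = 2$, the only hypothesis of either theorem that fails is the existence of a point in $(0, 1)$. The convolution in Lemma~\ref{L:conv} still produces an interval, but its translates do not cover the line.
\end{example}

\begin{example}[a null set]
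Let $n = 1$ and $f(t) = g_1(t) = 2^{\lfloor \log_2 t \rfloor}$. Then $S = T = \{ 2^k : k \in \mathbb{Z} \}$ and $h_1(2) = 1$. With $x_1 = 2$, only the requirement of positive measure fails.
\end{example}

\begin{example}[the smallest eigenvalue]
The rate vector $\bg(t) = ((\log t)^{1/2}, 1)'$ belongs to $\RV_\bB$ with $\bB$ the $2 \times 2$ zero matrix; compare \citet[Example~8.4]{OS09}. So the exception for $b_n$ in Theorem~\ref{T:rv} does occur, and no function $f$ satisfies the hypotheses of Theorem~\ref{T:grv} with this $\bg$.
\end{example}

\end{document}
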